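# Worst-case interview schedules in random matching markets

Claude

*Autonomous unpublished manuscript*

## Abstract

When only pairs that have interviewed can match, unemployment depends on who interviews whom, even if every agent has the same number $d$ of interviews. The best schedule is known, and so is the behavior of a random one. We study the worst schedule in a market with $n$ agents on each side and independent uniformly random preferences. On every schedule, a stable matching leaves at most $(1+o(1))n/d$ applicants unmatched in expectation. On some schedules it leaves $\Omega(n/(d\log d))$ unmatched. The worst-case unemployment rate is therefore $d^{-1+o(1)}$, against $e^{-(1+o(1))\sqrt d}$ for a random schedule. In particular, order $n/\log n$ interviews per agent may fail to clear the market. We also determine the largest expected number of stable matchings up to a factor $e^{O(n/d)}$, and show that the Nash welfare of a stable matching is asymptotically independent of the schedule.

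## 1 Introduction

In entry-level labor markets such as the one for medical residencies, two parties can match only after meeting for an interview. Interviews are costly, and much of the design debate concerns how many each participant should have. This number does not by itself determine the outcome. Lee and Schwarz (2017) observed that two schedules giving everyone $d$ interviews can produce different levels of unemployment. They proved that the best schedule has *perfect overlap*: the market splits into groups within which all pairs interview.

Random schedules are also well understood. When lists are short they leave an $e^{-(1+o(1))\sqrt d}$ fraction of agents unmatched (Kanoria et al., 2021), and they match everyone once $d\ge(1+\epsilon)\log^2 n$ (Potukuchi and Singh, 2024). Actual schedules are shaped by geography, calendars and specialties, and need not resemble either benchmark.

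This paper asks what $d$ interviews per agent guarantee when the schedule is arbitrary. A stable matching is maximal, so it matches at least half of the market. We are not aware of an earlier bound for arbitrary schedules under which unemployment vanishes as $d$ grows.

### 1.1 Model overview

There are $n$ applicants and $n$ firms. An interview schedule is a $d$-regular bipartite graph, fixed before preferences are realized. Each agent then ranks its $d$ interview partners independently and uniformly at random, and a clearinghouse selects a stable matching. A regular bipartite graph always has a perfect matching, so any unemployment is caused by the stability requirement.

### 1.2 Contributions

**Theorem (Informal).** *Let $d$ be large.*

- *On every schedule:*
  - *the expected fraction of unmatched agents is at most $(1+o(1))/d$;*
  - *the expected number of stable matchings is at most $(Cd\log d)^{n/d}$, which is tight up to the constant $C$;*
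  - *with high probability, every stable matching has asymptotically the same Nash welfare, and this value depends only on $d$.*
- *For every $n\ge 64d\log d$, some schedule leaves an $\Omega(1/(d\log d))$ fraction of agents unmatched with high probability.*

These results determine the exponent of the worst-case unemployment rate. The upper and lower bounds differ by a factor of order $\log d$, which we do not remove.

The upper bound compares a weighted count of stable matchings on an arbitrary graph with a single $d$-dimensional integral. The lower bound arranges complete submarkets in chains and passes a one-number bound on the stable outcome from each submarket to the next.

### 1.3 Literature review

**Interviews and market design.** Our question is the worst-case counterpart of the one answered by Lee and Schwarz (2017). Beyhaghi and Tardos (2021) and Manjunath and Morrill (2023) study limits on the number of interviews. Allman et al. (2025), Ashlagi et al. (2025) and Babaioff et al. (2026) design signaling and scheduling procedures that reach interim stable outcomes with few interviews. Those procedures choose the schedule, whereas we take it as given.

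**Random two-sided matching markets.** Knuth (1976) expressed the probability that a fixed matching is stable as an integral. Pittel (1989, 1992) used it to count stable matchings in complete markets and to prove a hyperbola law for the ranks of the two sides. The integral has since been applied to logit preferences (Ashlagi et al., 2023) and to partial matchings with independently admissible pairs (Pittel, 2024). Our upper bound also begins with it. Ashlagi et al. (2017) showed that one extra agent changes the outcome of a complete market drastically, and our lower bound exploits this sensitivity. Gimbert et al. (2021) allow arbitrary sets of acceptable partners and bound the number of stable pairs.

**Extremal regular graphs.** Among regular bipartite graphs, disjoint copies of $K_{d,d}$ maximize the number of perfect matchings (Brégman, 1973), independent sets (Kahn, 2001) and weighted homomorphisms (Galvin and Tetali, 2004). We use Brégman's theorem, and we apply Finner's inequality as Lubetzky and Zhao (2015) do in their proof of the Galvin–Tetali theorem. Our construction replaces vertices of a multigraph by copies of $K_{d-1,d}$, a device due to Meredith (1973).

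### 1.4 Notation and paper organization

Graphs are finite and simple. Logarithms are natural unless a base is shown. We write $\psi=\Gamma'/\Gamma$, and $\gamma=-\psi(1)$ for Euler's constant. Asymptotic notation refers to $d\to\infty$ and is uniform in $n$ and in the graph.

Section 2 gives the model, Section 3 the results, and Section 4 an outline of the arguments. Section 5 lists remaining questions. Complete proofs are in the appendices.

## 2 Model setup and key concepts

An *interview graph* $H$ is a bipartite graph between applicants $\mathcal A$ and firms $\mathcal J$, with edge set $\mathcal E$. Unless stated otherwise, $H$ is $d$-regular and $|\mathcal A|=|\mathcal J|=n$.

**Assumption 1 (Random preferences).** Each edge $e=(a,j)$ has a cost $X_e$ to the applicant and a cost $Y_e$ to the firm. All costs are independent and uniform on $[0,1]$. Agents prefer lower costs, and prefer any neighbor to being unmatched.

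Costs can be read as quantiles of interview scores, so the assumption covers i.i.d. scores from any continuous distribution.

**Definition 1 (Stable matching).** A matching $\Phi\subseteq\mathcal E$ is *stable* if there is no edge outside $\Phi$ whose endpoints both prefer each other to their outcomes in $\Phi$.

Let $S(H)\ge1$ be the number of stable matchings. They all leave the same agents unmatched (Lemma 1), and we write $U(H)$ for the number of unmatched applicants.

**Definition 2 (Nash welfare).** The logarithmic Nash welfare of $\Phi$ is
$$W(\Phi)=\sum_{e\in\Phi}\log\frac1{X_eY_e}.$$

If unmatched agents are assigned cost $1$, then $e^{-W(\Phi)/n}$ is the product of the geometric mean costs of the two sides.

## 3 Main results and discussions

### 3.1 Unemployment on arbitrary interview graphs

Set $z_d=d/(4e\log^2 d)$, which exceeds $1$ for $d\ge400$. The first theorem controls unemployment and the number of stable matchings together.

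**Theorem 1 (Guarantee for every schedule).** *There is an absolute constant $C$ such that, for every $d\ge400$ and every $d$-regular interview graph $H$,*
$$\mathbb E\big[S(H)\,z_d^{\,U(H)}\big]\le (Cd\log d)^{n/d}.\tag{1}$$
*Let $\kappa_d=\log(Cd\log d)/\log z_d=1+o(1)$. Then, for every $k\ge0$,*
$$\mathbb E\,U(H)\le\kappa_d\frac nd,\qquad \mathbb P\Big\{U(H)\ge\kappa_d\frac nd+k\Big\}\le z_d^{-k}.$$

**Remark 1.** By (1), $\mathbb E S(H)\le(Cd\log d)^{n/d}$. Pittel (1989) proved that $\mathbb E S(K_{d,d})\sim e^{-1}d\log d$. Disjoint copies of $K_{d,d}$ therefore attain this bound up to the value of $C$.

The guarantee extends to imbalanced markets in which firms face only a cap.

**Corollary 1 (Interview caps).** *Suppose every applicant has exactly $d\ge400$ interviews and every firm has at most $d$. Then $\mathbb E\,U(H)\le\kappa_d|\mathcal J|/d$.*

### 3.2 Interview graphs with high unemployment

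The next theorem shows that the unemployment bound in Theorem 1 is optimal up to a logarithmic factor.

**Theorem 2 (Failure on some schedules).** *For every $d\ge400$ and $n\ge64d\log d$, there is a $d$-regular interview graph $H$ with $n$ agents on each side such that*
$$\mathbb E\,U(H)\ge\frac{n}{130\,d\log d},\qquad \mathbb P\Big\{U(H)\ge\frac{n}{256\,d\log d}\Big\}\ge1-\frac2d.$$

**Remark 2.** Take $d=\lfloor n/(64\log n)\rfloor$. With high probability, no stable matching on this graph is perfect. A random schedule needs only about $\log^2n$ interviews per agent.

**Remark 3.** Although perfect overlap is optimal, nearly perfect overlap can be far worse than minimal overlap. In the graph $G_d$ used to prove Theorem 2, all but a $1/d$ fraction of applicants interview with exactly the same firms as $d-2$ others. In a graph of large girth, two applicants share at most one firm. Yet, as the girth tends to infinity with $d$ fixed, the expected unemployment rate converges to a limit of size $e^{-\sqrt d-1/2+o(1)}$.

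### 3.3 Welfare

The schedule and the choice of stable matching can move welfare from one side to the other. They have almost no effect on the product of the two sides' geometric mean costs.

**Theorem 3 (Universality of Nash welfare).** *For every $d\ge400$, every $d$-regular interview graph and every $0<\epsilon\le5$,*
$$\mathbb P\Big\{\exists\text{ stable }\Phi:\ \Big|\frac{W(\Phi)}n-\psi(d)-2\gamma\Big|\ge\epsilon\Big\}\le2(Cd\log d)^{n/d}e^{-\epsilon^2n/20}.$$
*In particular, for large $d$, with probability at least $1-2d^{-2n/d}$ every stable matching satisfies*
$$e^{-W(\Phi)/n}=\Big(1+O\big(\sqrt{\log d/d}\big)\Big)\frac{e^{-2\gamma}}d.$$

This is a geometric-mean form of Pittel's hyperbola law that holds on every regular graph.

Theorems 1 and 3 and Corollary 1 are proved in Appendix B. Theorem 2 and Remark 3 are proved in Appendix C.

## 4 Proof sketch

**Comparison with one neighborhood.** Fix a matching, and let $x_a$ and $y_j$ be the costs that agents pay in it, with cost $1$ for an unmatched agent. An unused edge $(a,j)$ blocks with probability $x_ay_j$. Summing over matchings with Brégman's theorem leaves an integral in which being unmatched is an atom at cost $1$. Finner's inequality reduces this integral to the $d$ neighbors of a single firm.

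The atom can be made heavy at almost no cost. An agent whose neighbors' costs sum to $t$ contributes about
$$\int_0^1e^{-tx}\,dx+\zeta e^{-t},$$
where $\zeta$ is the mass of the atom. For $t\le1/\zeta$, the second term is at most the missing tail $\int_1^\infty e^{-tx}dx$. For larger $t$ it is negligible, provided $\zeta=1/(2\log d)$. This choice gives each unmatched pair a weight of order $d/\log^2d$, which is the factor $z_d$ in (1).

**Passing a bound along a chain.** A *block* is a complete market with $d$ firms and $d-1$ applicants, so it has room for one outside applicant. We arrange blocks in chains. Each block has a *connector*, an outside applicant with about $95\%$ of its interviews in that block and the rest in the next one. The graph is built so that a perfect matching must move every connector of some chain to the next block.

A connector moves only if the next block offers it a lower cost than every willing firm of its own block. We show that the largest cost compatible with this shrinks geometrically along the chain. After $O(\log d)$ blocks, it is unlikely that any interview has such a small cost.

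## 5 Conclusion

Giving every agent $d$ interviews guarantees an expected unemployment rate of at most $(1+o(1))/d$ under any schedule, and the exponent cannot be improved. The much smaller rate on random schedules therefore depends on their structure.

It remains to close the logarithmic gap between Theorems 1 and 2. If the lower bound has the right order, then every regular schedule with $d/(n/\log n)\to\infty$ clears the market with high probability. Correlated preferences and many-to-one markets are further directions.

## A Preliminary facts

**Lemma 1 (Gale and Shapley, 1962; Gale and Sotomayor, 1985).** *Every bipartite graph with strict preferences has a stable matching, and all its stable matchings match the same set of agents.*

**Lemma 2 (Crawford, 1991).** *Removing applicants makes every remaining applicant weakly better off in the applicant-optimal stable matching.*

**Lemma 3 (Brégman, 1973).** *A bipartite graph with $k$ vertices on each side and maximum degree at most $d$ has at most $(d!)^{k/d}$ perfect matchings.*

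**Lemma 4 (Finner, 1992).** *Let $\nu$ be a finite measure. Let $N_1,\dots,N_m\subseteq\{1,\dots,n\}$ cover each index exactly $d$ times, and let $F_j\ge0$ be a measurable function of the coordinates in $N_j$. Then*
$$\int\prod_jF_j\,d\nu^{\otimes n}\le\prod_j\Big(\int F_j^{\,d}\,d\nu^{\otimes N_j}\Big)^{1/d}.$$

We also use standard facts about the Gamma function. On $(0,\infty)$, $\Gamma\ge3/4$ and $\log\Gamma$ is convex. On $[1/2,\infty)$, $\psi'\le\pi^2/2<5$. Moreover $\psi(d)=\log d+O(1/d)$. Finally, for $\alpha,\tau>0$, Dirichlet's formula reads
$$\int_{x_i\ge0,\ \sum_ix_i\le\tau}\ \prod_{i=1}^dx_i^{\alpha-1}\,dx=\frac{\Gamma(\alpha)^d\,\tau^{\alpha d}}{\Gamma(\alpha d+1)}.\tag{2}$$

## B Analysis for arbitrary interview graphs

Theorems 1 and 3 follow from one estimate.

**Proposition 1.** *There is an absolute constant $C$ such that, for every $d\ge400$, every $d$-regular $H$ and every $|\theta|\le1/2$,*
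$$Z_\theta:=\mathbb E\sum_{\Phi\text{ stable}}z_d^{\,n-|\Phi|}e^{-\theta W(\Phi)}\le\Big(C\log d\cdot\frac{d!\,\Gamma(1+\theta)^{2d}}{\Gamma((1+\theta)d)}\Big)^{n/d}.$$

Throughout this appendix, put
$$\alpha=1+\theta,\qquad\lambda=(d!)^{1/d},\qquad\beta=1-\frac1\lambda,\qquad\zeta=\frac1{2\log d}.$$
Since $\lambda\ge d/e$, we have $z_d\le\lambda\zeta^2$. Let $\nu$ be the measure $x^{\alpha-1}dx+\zeta\delta_1$ on $[0,1]$, and define
$$g(t)=\int e^{-tx}\,\nu(dx)=\int_0^1x^{\alpha-1}e^{-tx}\,dx+\zeta e^{-t}.$$

### B.1 Three lemmas

**Lemma 5.** *Let $A\subseteq\mathcal A$ and $J\subseteq\mathcal J$ both have size $k$, and let $\mathcal M$ be the set of matchings of $H$ covering exactly $A\cup J$. For any $q\in[0,1]^{\mathcal E}$,*
$$\sum_{\Phi\in\mathcal M}\ \prod_{e\in\mathcal E\setminus\Phi}(1-q_e)\le\lambda^k\exp\Big(-\beta\sum_{e\in\mathcal E}q_e\Big).$$

*Proof.* Let $R$ contain each edge $e$ independently with probability $q_e$. The left side is the expected number of $\Phi\in\mathcal M$ that contain $R$. This number is zero unless $R$ is a matching within $A\cup J$. In that case it is at most $\lambda^{k-|R|}$, by Lemma 3 applied to the vertices of $A\cup J$ that $R$ does not cover. Finally,
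$$\mathbb E\lambda^{-|R|}=\prod_e(1-\beta q_e)\le\exp\Big(-\beta\sum_eq_e\Big).\qquad\blacksquare$$

**Lemma 6.** *For all $t>0$, we have $g(t)\le3$ and $\big(t^\alpha g(t)\big)^d\le e\,\Gamma(\alpha)^d$.*

*Proof.* First, $g(t)\le1/\alpha+\zeta\le3$. For $x\ge1$ we have $x^{\alpha-1}\ge1/x\ge e^{-(x-1)}$, and so
$$\int_1^\infty x^{\alpha-1}e^{-tx}dx\ge\frac{e^{-t}}{t+1}.$$
The same integral over $(0,\infty)$ equals $\Gamma(\alpha)t^{-\alpha}$. Hence
$$t^\alpha g(t)\le\Gamma(\alpha)+t^\alpha e^{-t}\Big(\zeta-\frac1{t+1}\Big).$$
The last term is nonpositive for $t\le2\log d-1$. For larger $t$ it is at most $\zeta t^{3/2}e^{-t}$, which is decreasing in that range. It is therefore at most
$$\frac{e\sqrt{2\log d}}{d^2}\le\frac3{4d}\le\frac{\Gamma(\alpha)}d.$$
Thus $t^\alpha g(t)\le(1+1/d)\Gamma(\alpha)$, and the claim follows. ∎

**Lemma 7.** *Write $T=x_1+\dots+x_d$. For an absolute constant $C$,*
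$$I:=\int g(\beta T)^d\,d\nu^{\otimes d}\le C\log d\cdot\frac{\Gamma(\alpha)^{2d}}{\Gamma(\alpha d)}.$$

*Proof.* Since $\alpha\ge1/2$,
$$3\cdot16^{-\alpha}\le3/4\le\Gamma(\alpha).\tag{3}$$

On $\{T\le1/16\}$ no coordinate is at the atom. By (2), (3) and $g\le3$, this region contributes at most
$$3^d\,\frac{\Gamma(\alpha)^d\,16^{-\alpha d}}{\Gamma(\alpha d+1)}\le\frac{\Gamma(\alpha)^{2d}}{\Gamma(\alpha d)}.$$

On $\{T>1/16\}$, Lemma 6 gives
$$g(\beta T)^d\le e\,\beta^{-\alpha d}\,\Gamma(\alpha)^d\,T^{-\alpha d}.\tag{4}$$
Here $\beta^{-\alpha d}\le(1-e/d)^{-3d/2}$ is bounded by an absolute constant.

In this region $48dT>3d\ge2\alpha d$. By Markov's inequality, a Gamma variable with shape $\alpha d$ and scale $1$ is at most $48dT$ with probability at least $1/2$. Equivalently,
$$T^{-\alpha d}\le\frac2{\Gamma(\alpha d)}\int_0^{48d}s^{\alpha d-1}e^{-sT}\,ds.$$
Since $\int e^{-sT}d\nu^{\otimes d}=g(s)^d$, it follows that
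$$\int_{T>1/16}T^{-\alpha d}\,d\nu^{\otimes d}\le\frac2{\Gamma(\alpha d)}\int_0^{48d}\big(s^\alpha g(s)\big)^d\,\frac{ds}s.\tag{5}$$
By $g\le3$ and (3), the part $s\le1/16$ of the last integral is at most $\Gamma(\alpha)^d/(\alpha d)$. By Lemma 6, the rest is at most $e\,\Gamma(\alpha)^d\log(768d)$. Combining these bounds with (4) and (5) proves the lemma. ∎

### B.2 Proof of Proposition 1

Fix a matching $\Phi$ covering $A\subseteq\mathcal A$ and $J\subseteq\mathcal J$. For $e=(a,j)\in\Phi$, put $x_a=X_e$ and $y_j=Y_e$. Put $x_a=1$ for $a\notin A$ and $y_j=1$ for $j\notin J$.

Conditional on the costs on $\Phi$, the edges $(a,j)\in\mathcal E\setminus\Phi$ block independently, with probabilities $x_ay_j$. Therefore
$$\mathbb E\big[\mathbf 1\{\Phi\text{ stable}\}e^{-\theta W(\Phi)}\big]=\int\prod_{(a,j)\in\mathcal E\setminus\Phi}(1-x_ay_j)\prod_{a\in A}x_a^{\theta}\,dx_a\prod_{j\in J}y_j^{\theta}\,dy_j,$$
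where each variable ranges over $[0,1]$.

Sum over all $\Phi$ with the same $A$ and $J$, where $|A|=|J|=k$, and apply Lemma 5 with $q_{(a,j)}=x_ay_j$. Since $z_d^{\,n-k}\lambda^k\le\lambda^n\zeta^{2(n-k)}$, these matchings contribute to $Z_\theta$ at most
$$\lambda^n\zeta^{2(n-k)}\int\exp\Big(-\beta\sum_{(a,j)\in\mathcal E}x_ay_j\Big)\prod_{a\in A}x_a^{\theta}\,dx_a\prod_{j\in J}y_j^{\theta}\,dy_j.$$
Apart from the factor $\lambda^n$, this is one term in the expansion of an integral against $\nu^{\otimes2n}$. It is the term in which exactly the agents outside $A\cup J$ are at the atom. All terms of that expansion are nonnegative, so
$$Z_\theta\le\lambda^n\int\exp\Big(-\beta\sum_{(a,j)\in\mathcal E}x_ay_j\Big)d\nu^{\otimes2n}=\lambda^n\int\prod_{j\in\mathcal J}g\Big(\beta\sum_{a:(a,j)\in\mathcal E}x_a\Big)d\nu^{\otimes n}.$$

Each of the $n$ factors depends on $d$ coordinates, and each coordinate appears in $d$ factors. Lemma 4 gives $Z_\theta\le\lambda^nI^{n/d}=(d!\,I)^{n/d}$. Lemma 7 completes the proof. ∎

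### B.3 Proof of Theorem 1

Proposition 1 with $\theta=0$ is (1). Since $S(H)\ge1$, we get $\mathbb E z_d^{U(H)}\le z_d^{\kappa_dn/d}$. Jensen's inequality gives the bound on the mean, and Markov's inequality gives the tail bound. ∎

### B.4 Proof of Corollary 1

Take $d$ disjoint copies of $H$. For each firm $j$ of degree $d_j$ in $H$, add $d-d_j$ new applicants, each adjacent to all $d$ copies of $j$. The resulting graph $H^+$ is $d$-regular and has $d|\mathcal J|$ agents on each side. Give its edges independent costs.

By Lemma 2, an applicant who is unmatched after the new applicants are removed is also unmatched in $H^+$. Hence
$$d\,\mathbb E U(H)\le\mathbb E U(H^+)\le\kappa_d|\mathcal J|.\qquad\blacksquare$$

### B.5 Proof of Theorem 3

For $|\theta|\le1/2$, convexity and Taylor's theorem give
$$\log\Gamma((1+\theta)d)\ge\log\Gamma(d)+\theta d\,\psi(d),\qquad\log\Gamma(1+\theta)\le-\gamma\theta+\tfrac52\theta^2.$$
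Put $\mu=\psi(d)+2\gamma$. Since $z_d\ge1$, Proposition 1 yields
$$\mathbb E\sum_{\Phi\text{ stable}}e^{-\theta(W(\Phi)-n\mu)}\le(Cd\log d)^{n/d}e^{5\theta^2n}.$$
Markov's inequality with $\theta=\pm\epsilon/10$ proves the first claim. For the second, take $\epsilon=8\sqrt{\log d/d}$, and note that $Cd\log d\le d^{6/5}$ for large $d$. ∎

## C Analysis for chains of blocks

### C.1 The construction

A *block* consists of $d$ firms and $d-1$ *local* applicants, with all edges between them. Each firm will have exactly one more edge, its *external* edge. The other endpoint of that edge is the firm's *connector*.

Let $L=\lceil2\log_2d\rceil$. Write $d=s_1+\dots+s_{20}$ with each $s_c\in\{\lfloor d/20\rfloor,\lceil d/20\rceil\}$. For $d\ge400$ we have $17s_c\le d+1$, that is,
$$\frac{s_c}{d-s_c+1}\le\frac1{16}.\tag{6}$$

The graph $G_d$ has twenty *chains*. Chain $c$ has blocks $B_{c,1},\dots,B_{c,L}$ and connectors $a_{c,1},\dots,a_{c,L}$. One further connector $a_*$ and one further block $B_*$ are shared by all chains. We write $a_{c,0}=a_*$ and $B_{c,L+1}=B_*$. The external edges are as follows.

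- For $0\le i\le L$, the connector $a_{c,i}$ is adjacent to $s_c$ firms of $B_{c,i+1}$. In $B_*$, the twenty sets of firms are disjoint.
- For $1\le i\le L$, the connector $a_{c,i}$ is also adjacent to the $d-s_c$ firms of $B_{c,i}$ that are not adjacent to $a_{c,i-1}$.

Thus chain $c$ has the form below, where each label counts edges:
$$a_*\ \overset{s_c}{\text{———}}\ B_{c,1}\ \overset{d-s_c}{\text{———}}\ a_{c,1}\ \overset{s_c}{\text{———}}\ B_{c,2}\ \cdots\ B_{c,L}\ \overset{d-s_c}{\text{———}}\ a_{c,L}\ \overset{s_c}{\text{———}}\ B_*.$$
The graph $G_d$ is simple and $d$-regular. It has $N=(20L+1)d\le63d\log d$ agents on each side.

In a perfect matching, exactly one firm of each block is matched to its connector. The connector $a_*$ is matched in $B_{c,1}$ for some $c$. Then $a_{c,1}$ must be matched in $B_{c,2}$, and inductively $a_{c,i}$ is matched in $B_{c,i+1}$ for all $0\le i\le L$. We say that the matching *shifts* chain $c$.

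**Proposition 2.** *The probability that $G_d$ has a perfect stable matching is at most $1/d$.*

### C.2 A single block

Fix a block $B$ and distinct firms $j,k$ of $B$. Let $B[j,k]$ be the market on the firms and local applicants of $B$, with the following edges deleted: each of $j$ and $k$ loses its edges to the local applicants that it ranks below its own connector. Write $j\rhd k$ if $B[j,k]$ has a stable matching in which $j$ is the only unmatched agent.

The relation has three properties.

1. It is asymmetric. Indeed $B[j,k]=B[k,j]$, so Lemma 1 rules out having both $j\rhd k$ and $k\rhd j$.
2. It depends only on the costs of edges inside $B$ and on the firms' costs of their external edges. It is therefore independent of the connectors' costs.
3. Its law is invariant under permutations of the $d$ firms, because the costs in property 2 are i.i.d.

**Lemma 8.** *Let $\Phi$ be a perfect stable matching of $G_d$, and let $j$ be the firm of $B$ that is matched to its connector. If another firm $k$ of $B$ prefers its partner in $\Phi$ to its connector, then $j\rhd k$.*

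*Proof.* The edge of $\Phi$ at $k$ is not deleted in $B[j,k]$. So $\Phi$ restricts to a matching of $B[j,k]$ that leaves only $j$ unmatched. A blocking edge not incident to $j$ would also block $\Phi$. If $(a,j)$ is an edge of $B[j,k]$, then $j$ prefers $a$ to its connector, which is its partner in $\Phi$. Since $\Phi$ is stable, $a$ prefers its own partner to $j$. Hence the restriction is stable. ∎

Now let $B=B_{c,i}$ with $1\le i\le L$, and put $s=s_c$. Let $P$ be the set of the $s$ firms of $B$ adjacent to $a_{c,i-1}$, and let $Q$ be the set of the other $d-s$ firms. For a firm $k$ of $B$, write $X_k$ for the connector's cost of the external edge of $k$. For $j\in P$ and $t\in[0,1]$, define
$$\xi_j=\min\big(\{1\}\cup\{X_k:k\in Q,\ j\not\rhd k\}\big),\qquad f_B(t)=\max\big(\{0\}\cup\{\xi_j:j\in P,\ X_j\le t\}\big).$$
The random function $f_B:[0,1]\to[0,1]$ is nondecreasing. It depends only on the costs of edges incident to firms of $B$.

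**Lemma 9.** *For every fixed $t\in[0,1]$, we have $\mathbb E\sqrt{f_B(t)}\le\frac12\sqrt t$.*

*Proof.* Fix $0<u<1$ and let $K=\{k\in Q:X_k\le u\}$. If $f_B(t)>u$, then some $j\in P$ has $X_j\le t$ and satisfies $j\rhd k$ for every $k\in K$.

Fix $j\in P$ and condition on the connectors' costs. By property 1, at most one member of $K\cup\{j\}$ stands in the relation $\rhd$ to all the others. By properties 2 and 3, all members are equally likely to do so. Thus $j$ does so with conditional probability at most $1/(|K|+1)$.

The size $|K|$ has law $\mathrm{Binom}(d-s,u)$ and is independent of $X_j$. Moreover,
$$\mathbb E\frac1{|K|+1}=\int_0^1(1-u+uv)^{d-s}\,dv\le\frac1{(d-s+1)u}.$$
A union bound over $j\in P$, together with (6), gives
$$\mathbb P\{f_B(t)>u\}\le\frac{st}{(d-s+1)u}\le\frac t{16u}.$$
Therefore
$$\mathbb E\sqrt{f_B(t)}=\int_0^1\mathbb P\{f_B(t)>v^2\}\,dv\le\int_0^\infty\min\Big\{1,\frac t{16v^2}\Big\}\,dv=\frac{\sqrt t}2.\qquad\blacksquare$$

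### C.3 Proof of Proposition 2

Fix a chain $c$. Define $t_0=1$ and $t_i=f_{B_{c,i}}(t_{i-1})$ for $1\le i\le L$. Different blocks use disjoint sets of costs, so $f_{B_{c,i}}$ is independent of $t_{i-1}$. By Lemma 9,
$$\mathbb E\,t_L\le\mathbb E\sqrt{t_L}\le2^{-L}.\tag{7}$$

Suppose that a perfect stable matching $\Phi$ shifts chain $c$. Let $x_i$ be the cost that $a_{c,i}$ pays in $\Phi$. We show by induction that $x_i\le t_i$. This is clear for $i=0$.

For $i\ge1$, use the notation of Section C.2 for the block $B_{c,i}$. Let $j\in P$ be the partner of $a_{c,i-1}$, so that $X_j=x_{i-1}\le t_{i-1}$. If $k\in Q$ has $X_k<x_i$, then $a_{c,i}$ prefers $k$ to its own partner. By stability, $k$ prefers its partner to $a_{c,i}$, and Lemma 8 gives $j\rhd k$. It follows that
$$x_i\le\xi_j\le f_{B_{c,i}}(t_{i-1})=t_i.$$

In particular, one of the $s_c$ edges from $a_{c,L}$ to $B_*$ costs $a_{c,L}$ at most $t_L$. The costs of these edges are independent of $t_L$. By (7), this event has probability at most $s_c2^{-L}$.

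Every perfect matching shifts some chain. Hence a perfect stable matching exists with probability at most $\sum_cs_c2^{-L}=d\,2^{-L}\le1/d$. ∎

### C.4 Proof of Theorem 2

Let $m=\lfloor(n-d)/N\rfloor$. Since $n\ge64d\log d$, we have $n-d\ge N$ and $n-d\ge63n/64$. Thus
$$m\ge\frac{n-d}{2N}\ge\frac n{128\,d\log d}.$$
Let $H$ consist of $m$ disjoint copies of $G_d$ and any $d$-regular bipartite graph on the remaining agents. Such a graph exists because $n-mN\ge d$ agents remain on each side.

Each copy with no perfect stable matching contains an unmatched applicant. By Proposition 2,
$$\mathbb E\,U(H)\ge m\Big(1-\frac1d\Big)\ge\frac n{130\,d\log d}.$$
By Markov's inequality, more than $m/2$ copies have a perfect stable matching with probability at most $2/d$. Outside this event, $U(H)\ge m/2$. ∎

### C.5 Proof of Remark 3

The local applicants form a $1-1/d$ fraction of the applicants of $G_d$. This gives the statement about overlap.

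For graphs of large girth, let $f(p)=(1-(1-p)^d)/(dp)$, with $f(0)=1$. We use three facts from Allman et al. (2025, Appendices B and C).

1. Under deferred acceptance, restricting the market to an agent's depth-$m$ neighborhood makes that agent weakly better off if $m$ is odd, and weakly worse off if $m$ is even.
2. On the $d$-regular tree of depth $m$, the neighbors of the root propose to it in the leaves-to-root algorithm independently, each with probability $p_m$, where $p_1=1$ and $p_{m+1}=f(p_m)$. The root is unmatched exactly when none proposes.
3. The function $f$ is continuous and decreasing, and $f\circ f$ has a unique fixed point $r\in(0,1)$.

By the third fact, $r=f(r)$ and $p_m\to r$. By the first two, the probability that a given agent is unmatched tends to $(1-r)^d$ as the girth tends to infinity.

The equation $dr^2=1-(1-r)^d$ gives $r\le d^{-1/2}$. Consequently
$$r=f(r)\ge f(d^{-1/2})\ge d^{-1/2}\big(1-e^{-\sqrt d}\big).$$
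Therefore $(1-r)^d=\exp(-\sqrt d-1/2+o(1))$. ∎
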